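\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\I}{\mathbb I}
\newcommand{\mc}{\mathcal}\newcommand{\f}{\mathfrak f}\newcommand{\e}{\epsilon}
\newcommand{\Bun}{\mathrm{Bun}}\newcommand{\Div}{\mathrm{Div}}\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Eis}{\mathrm{Eis}}\newcommand{\CT}{\mathrm{CT}}\newcommand{\BC}{\mathcal{BC}}
\newcommand{\ind}{\operatorname{ind}}\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Cone}{\operatorname{Cone}}\newcommand{\Fib}{\operatorname{Fib}}

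\title{Gluing regular principal series along all Harder--Narasimhan strata of $\Bun_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the gluing functor $i_{b'}^*Ri_{b,*}$ between any two Harder--Narasimhan strata of $\Bun_{\GL_n}$, evaluated on any irreducible constituent of a regular principal series. The coefficients have characteristic $\ell$, with $q$ of order greater than $n$ modulo $\ell$. The formula extends to other split groups, and it determines the cohomology of every stratum of every Fargues--Scholze chart of a split group. For $\GL_2$ we show that without regularity the answer depends on $\ell$, even for banal $\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
Let $E$ be a nonarchimedean local field with residue field $\mathbb F_q$ of characteristic $p$, and let $G$ be a reductive group over $E$. The category of sheaves on $\Bun_G$ \cite{FS} is assembled from the smooth representations of the groups $G_b(E)$, one for each Harder--Narasimhan stratum $i_b$. The assembly is governed by the gluing functors $i_{b'}^*Ri_{b,*}$. The main theorem of Miles \cite{Mil} identifies these functors with the smooth cohomology of the strata $\widetilde{\mc M^b_{b'}}$ of the Fargues--Scholze charts. He evaluates this cohomology when $G=\GL_2$, $b$ is basic and $b'$ is the immediate specialization of $b$.

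For other pairs, the results we know of are of a different kind. There are finiteness theorems \cite{HHS}, vanishing theorems at generic parameters such as \cite{Ham}, a comparison with the stack of isocrystals \cite{GHILZ}, and predictions from the categorical local Langlands conjecture \cite{Han,BMK}. The purpose of this article is to evaluate the gluing functors for all pairs $(b,b')$, in any rank, on a class of representations that includes the trivial and Steinberg representations. We determine the complex up to isomorphism. The proof does not use the categorical conjecture.

\subsection{Main results for split reductive groups}
We make the following assumptions throughout.
\begin{itemize}
\item[(H1)] $G$ is split, its centre is a torus, and its derived group is simply connected. We fix a split Borel pair $T\subset B_0$, with simple roots $\Delta$ and Weyl group $W$.
\item[(H2)] $\Lambda$ is an algebraically closed field of prime characteristic $\ell\ne p$, with a fixed $\sqrt q$. The order of $q$ in $\Lambda^\times$ exceeds $2$ and the Coxeter numbers of the simple factors of $G$.
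\item[(H3)] $\chi:T(E)\to\Lambda^\times$ is a smooth character which is regular, i.e.\ has trivial stabilizer in $W$. The set $S$ of roots $\alpha$ with $\chi\circ\alpha^\vee=|\cdot|$ is contained in $\Delta$.
\end{itemize}
The character $\delta_{B_0}^{1/2}$ satisfies (H3), with $S=\Delta$. For $\GL_n$, every regular character has a $W$-conjugate satisfying (H3), since by (H2) its components form disjoint strings $\xi,\xi|\cdot|^{-1},\dots$. The assumptions pass to every Levi subgroup containing $T$.

\subsubsection{The representations}
Choose $\omega_\alpha\in X^*(T)$ dual to the simple coroots. For $\nu\in X_*(T)_\Q$ put
\[\nu_\alpha=\langle\omega_\alpha,\nu\rangle,\qquad J(\nu)=\{\alpha\in S:\langle\alpha,\nu\rangle=0\}.\]

\begin{definition}
We call $\nu$ a \emph{$\chi$-slope} if $\nu\in X_*(T)+\sum_{\alpha\in J(\nu)}\Q\alpha^\vee$. A \emph{label} is a $\chi$-slope $\nu$ together with $\e\in\{-1,0,1\}^S$ such that, for all $\alpha\in S$,
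\[\e_\alpha=0\iff\nu_\alpha\notin\Z,\qquad\text{and}\qquad\e_\alpha\langle\alpha,\nu\rangle\ge0 .\]
\end{definition}

Given a label, let $L$ be the standard Levi subgroup whose simple roots are the $\alpha\in S$ with $\nu_\alpha\notin\Z$. There is a unique semistable $L$-bundle of slope $\nu$. Let $b=b(\nu)$ be the induced $G$-bundle. Then $G_b$ is an inner form of the centralizer $M$ of $\nu$, and the inner form $L_b$ of $L$ is a minimal Levi subgroup of $G_b$ (Lemma \ref{banal}). The character $\chi\delta_{B_0\cap L}^{-1/2}$ descends to $(L/L^{\rm der})(E)$, so it defines a character $\chi_\nu$ of $L_b(E)$.

Choose any parabolic $Q\subset M$ with Levi factor $L$ which has $\e_\alpha\alpha$ as a root whenever $\alpha\in J(\nu)$ and $\e_\alpha\neq0$. Form the normalized induction
\[I_{\nu,\e}=\ind_{Q_b}^{G_b}\chi_\nu^{-1}.\]
It is multiplicity free and has a unique irreducible subrepresentation $\pi_{\nu,\e}$. Its constituents are exactly the $\pi_{\nu,\e'}$, as $(\nu,\e')$ runs over the labels with slope $\nu$. This is a form of Rodier's classification \cite{Rod}, and we recover it in Proposition \ref{irreducible}.

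\subsubsection{The formula}
Let $d_b$ be the codimension of the stratum $b$, and let $\delta_b$ be the modulus character of its Harder--Narasimhan parabolic. The renormalized gluing functor is
\[\mc G^b_{b'}(\pi)=\delta_{b'}^{-1/2}\otimes i_{b'}^*Ri_{b,*}(\pi\otimes\delta_b^{1/2})\,[d_{b'}-d_b].\]
Fix a label $(\nu,\e)$ and any $b'\in B(G)$. For $a\in\Q$ write $\widehat a=\frac12(\lfloor a\rfloor+\lceil a\rceil)$. For a $\chi$-slope $\nu'$ and $\alpha\in S$ put
\[n_\alpha=\widehat{\nu'_\alpha}-\widehat{\nu_\alpha}+\begin{cases}\e_\alpha/2,&\alpha\in J(\nu),\\0,&\alpha\notin J(\nu).\end{cases}\]
Let $\Sigma$ be the set of $\chi$-slopes $\nu'$ in the $W$-orbit of the slope of $b'$ such that
\[\nu'-\nu\in\sum_{\alpha\in S}\Q\alpha^\vee,\qquad n_\alpha\langle\alpha,\nu\rangle\ge0\ \text{ and }\ n_\alpha\langle\alpha,\nu'\rangle\ge0\ \text{ for all }\alpha\in S.\]
For $\nu'\in\Sigma$ put
\begin{align*}
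m(\nu')&=\#\{\alpha\in S\setminus J(\nu):n_\alpha\ne0\},\\
d(\nu')&=2\sum_{\alpha\in S}\max(n_\alpha,0)-\#\{\alpha\in J(\nu):\e_\alpha=1\}.
\end{align*}
Call a label $(\nu',\e')$ \emph{allowed} if $\e'_\alpha n_\alpha\geq0$ for all $\alpha$. Let $(\nu',\e^*)$ be the allowed label with $\e^*_\alpha=\e_\alpha$ at every $\alpha$ where both signs occur among allowed labels.

\begin{theorem}\label{main}
Assume (H1)--(H3). Let $(\nu,\e)$ be a label, let $b=b(\nu)$, and let $b'\in B(G)$ be arbitrary. For each $\nu'\in\Sigma$ there is a unique subrepresentation $V_{\nu'}\subset I_{\nu',\e^*}$ whose constituents are the $\pi_{\nu',\e'}$ with $(\nu',\e')$ allowed. In the derived category of smooth $G_{b'}(E)$-representations,
\[\mc G^b_{b'}(\pi_{\nu,\e})\ \cong\ \bigoplus_{\nu'\in\Sigma}\ \bigoplus_{i=0}^{m(\nu')}V_{\nu'}^{\oplus\binom{m(\nu')}i}\,[d(\nu')-i].\]
\end{theorem}

If $b$ is basic then $J(\nu)=S$. In that case each $\nu'\in\Sigma$ contributes one irreducible representation in one degree.

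\subsubsection{Cohomology of the strata of the charts}
Take $\chi=\delta_{B_0}^{1/2}$. The dominant slope $\nu$ of any $b\in B(G)$ is a $\chi$-slope. For the label with all $\e_\alpha\geq0$ we have $\pi_{\nu,\e}=\delta_b^{-1/2}$. Together with the theorem of Miles this gives the following.

\begin{corollary}\label{constant}
For all $b,b'\in B(G)$, with this label,
\[R\Gamma(\widetilde{\mc M^b_{b'}},\Lambda)^{\rm sm}\cong i_{b'}^*Ri_{b,*}\Lambda\cong\bigoplus_{\nu'\in\Sigma}\bigoplus_{i=0}^{m(\nu')}(\delta_{b'}^{1/2}\otimes V_{\nu'})^{\oplus\binom{m(\nu')}i}[d(\nu')-i+d_b-d_{b'}].\]
\end{corollary}

Within a component of $\Bun_G$, the spaces $\widetilde{\mc M^b_{b'}}$ depend only on the adjoint data. Every split adjoint group is the adjoint group of a group satisfying (H1), and all its bundles lift to that group. So the corollary covers all split groups. For example, if $b=\mc O^3$ and $b'=\mc O(1)\oplus\mc O\oplus\mc O(-1)$, the cohomology consists of four characters, in degrees $0,5,5,6$.

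\subsection{Main results when $G=\GL_2$}
Here (H2) says that $\ell\nmid q^2-1$, which is the condition on $\ell$ in \cite{Mil}. Let $b'=\mc O(a+d)\oplus\mc O(a)$ with $d>0$. The character $\delta=\delta_{b'}$ is called $\delta_T$ in \cite{Mil}. For the basic point $b$ in the same component, Theorem \ref{main} gives
\[i_{b'}^*Ri_{b,*}\Lambda=\Lambda\oplus\delta[-2\lfloor d/2\rfloor-1],\qquad i_{b'}^*Ri_{b,*}\mathrm{St}=\Lambda[-1]\oplus\delta[-d]\quad(d\text{ even}).\]
The cases $d=1,2$ of the first formula are due to Miles. For $b=\mc O(a+d-k)\oplus\mc O(a+k)$ with $0<2k<d$, it gives
\[i_{b'}^*Ri_{b,*}\Lambda=\Lambda\oplus\Lambda[-1],\qquad i_{b'}^*Ri_{b,*}\delta_b=\delta[-2k]\oplus\delta[-2k-1].\]

One would like such a formula, uniform in all $\ell$ satisfying (H2), for every irreducible representation. The next result shows that there is none.

\begin{proposition}\label{singular}
Let $b=\mc O^2$, let $b'=\mc O(k)\oplus\mc O(-k)$ with $k\ge1$, and let $\pi=\ind_{B_0}^{\GL_2}1$.
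\begin{enumerate}
\item If $k<\ell$, the cohomology of $i_{b'}^*Ri_{b,*}\pi$ is $\delta^{1/2}$ in degrees $2k-1$ and $2k$, and zero otherwise.
\item If $k=\ell$, this complex has nonzero cohomology in some degree $\le2k-2$.
\end{enumerate}
\end{proposition}

Apart from this proposition we do not treat singular characters. Nor do we treat representations outside the principal series, or coefficient rings that are not fields.

\subsection{Outline of the sections}
\S2 recalls the foundational results that we use. It also gives a bar resolution for saturated loci, in the spirit of \cite{BG}.

\S3 computes the morphisms between Eisenstein series. The argument follows the classical geometric lemma and the Gindikin--Karpelevich reduction to rank one. It takes place on Zastava spaces \cite{BFGM,HHS} and uses a regluing argument modelled on \cite{FGV}.

\S4 attaches a sheaf to each cell of a cubical complex and proves Theorem \ref{main}. The construction is suggested by the local equations $t_\alpha x_\alpha=0$ of the stack of $L$-parameters, as in \cite{Hel}; compare also the polytopes of \cite{BMK}. The induction on distance in Lemma \ref{generation} is borrowed from window arguments such as \cite{SVdB}.

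\S5 proves Proposition \ref{singular}. The appendix collects facts on smooth representations.

\subsection{Notation and conventions}
\begin{itemize}
\item $D(Y)$ is the stable $\infty$-category $D_{\text{\'et}}(Y,\Lambda)$, with the six functors of \cite{Sch,GHW}. All functors are derived. An object is \emph{built from} others if it lies in the thick subcategory they generate.
\item Degrees and slopes are those of bundles, not of isocrystals. The components of $\Bun_T$ are indexed by the degree $\lambda\in X_*(T)$. A superscript $\lambda$ on a functor selects a component.
\item For a family of line bundles $L$ over $Y$ and a character $\xi$ of $E^\times$, the sheaf $\xi(L)$ is the pullback along $Y\to\Pic$ of the sheaf equal to $\xi$ on every component.
\item Parabolic and Levi subgroups contain $T$. We write $\bar P$ for the opposite of $P=MU_P$, $\Phi_P$ for its roots, $2\rho_P$ for the sum of the roots of $U_P$, and $\delta_P=|2\rho_P|$. The functors $\ind$ and $r$ are normalized induction and Jacquet restriction.
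\item For a character $\xi$ of $T(E)$ put $\xi_\beta=\xi\circ\beta^\vee$. A complex is \emph{$\xi$-primary} if its cohomology is a union of finite length representations whose only constituent is $\xi$.
\item $\varpi$ is a uniformizer of $E$, and $N/t$ is the cone of an endomorphism $t$ of $N$.
\end{itemize}

\section{Bundles on the curve and Eisenstein functors}

\subsection{Banach--Colmez spaces and divisors}

\begin{proposition}[{\cite[\S2]{HI}}]\label{bc}\hfill
\begin{enumerate}
\item If $V$ is semistable of positive degree, then $R\Gamma_c(\BC(V),\Lambda)=|\det V|[-2\deg V]$, equivariantly for automorphisms of $V$. Hence $R\Gamma_c(\BC(V)\setminus0,\Lambda)$ has cohomology $1$ in degree $1$ and $|\det V|$ in degree $2\deg V$.
\item Let $\mc T(L)$ be the stack of torsors under a family of line bundles $L$. Its structure map $f$ is cohomologically smooth, with $f^!\Lambda=|L|[-2\deg L]$ and $f_!f^!=\mathrm{id}$.
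\end{enumerate}
\end{proposition}

For $j\ge1$, the space $\Div^j=(\BC(\mc O(j))\setminus0)/E^\times$ of effective divisors of degree $j$ is proper. Let $\mathrm{AJ}:\Div^j\to\Pic^j$ be the map $D\mapsto\mc O(D)$. By (1),
\begin{equation}\label{A}
\mathsf A_j:=\mathrm{AJ}_!\Lambda=1[-1]\oplus|\cdot|[-2j].
\end{equation}
By Poincar\'e duality, the only higher direct image of $\Lambda$ under $\mathrm{AJ}$ is a nontrivial character. Hence $\mathrm{AJ}^*$ identifies $H^*(\Div^j,\Lambda)$ with $H^*(E^\times,\Lambda)=\Lambda\oplus\Lambda[-1]$.

We write $*$ for $!$-convolution on $\Pic$, and also for its action on $D(\Bun_T)$ through a given coroot. On representations it is the derived tensor product over the Hecke algebra of $E^\times$.

\begin{lemma}\label{saturate}
Let $s:L\to V$ be a fibrewise nonzero map from a line bundle to a vector bundle, in a family over $Y$. The locus where the zero divisor of $s$ has degree $\geq j$ is closed. Over the locus where it has degree exactly $j$, there is a unique $D\in\Div^j$ such that $s$ extends to a subbundle $L(D)\subset V$.
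\end{lemma}
\begin{proof}
The condition $s|_D=0$ is closed in $Y\times\Div^j$, so it defines a space proper over $Y$. Its image is the first locus. Over the second locus it is bijective on geometric points, hence an isomorphism by \cite[Lemma 12.5]{Sch}.
\end{proof}

\begin{lemma}\label{bar}
Suppose that $\bigsqcup_{j\ge0}\Div^j$ acts on $\bigsqcup_{n\geq0}Y_n$ by proper maps $Y_n\times\Div^j\to Y_{n+j}$. Let $Y_n^\circ\subset Y_n$ be open substacks such that every geometric point is uniquely of the form $y^\circ+D$ with $y^\circ\in\bigsqcup Y^\circ_n$. Then the extension by zero of $\Lambda$ from $Y_k^\circ$ to $Y_k$ has a resolution whose term in degree $s\geq0$ is the sum of the direct images of $\Lambda$ from
\[Y_n\times\Div^{j_1}\times\dots\times\Div^{j_s},\qquad n+j_1+\dots+j_s=k,\quad j_i\ge1.\]
\end{lemma}
\begin{proof}
The differential is the alternating sum of the pullbacks along the maps merging two adjacent factors. By proper base change, the stalk at $y^\circ+D$ is the augmented cochain complex of the poset of divisors $0<D'\le D$. This is $\Lambda$ if $D=0$. Otherwise it is acyclic, as the poset has a greatest element.
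\end{proof}

For $k\geq1$, the terms with $n=0$ form a subcomplex. It is the direct image from $Y_0\times\Div^k$ of $\Lambda\boxtimes\mc B_k$, where $\mc B_k$ has in degree $s$ the direct images from the products $\prod_{i=1}^s\Div^{j_i}$. Put $\mathsf B_k=\mathrm{AJ}_!\mc B_k$. By \eqref{A} it has finite length and is the sum of a $1$-primary and a $|\cdot|$-primary part.

\begin{lemma}\label{B}
The $1$-primary part of $\mathsf B_k$ is $1[-2k]$.
\end{lemma}
\begin{proof}
The $E^\times$-homology of $\mathsf B_k$ is $R\Gamma(\Div^k,\mc B_k)$. Filter by $s$. The first page of the resulting spectral sequence is dual to the weight $k$ part of the bar complex of the algebra $A=\bigoplus_{j\ge0}H_*(\Div^j,\Lambda)$. As $\mathrm{AJ}$ is multiplicative, $A=\Lambda[x,\eta]/(\eta^2)$, where $x$ and $\eta$ have weight $1$ and degrees $0$ and $1$. The weight $k$ part of $\mathrm{Tor}^A(\Lambda,\Lambda)$ lies in $\mathrm{Tor}_k$ and consists of two lines, of internal degrees $k-1$ and $k$. So $R\Gamma(\Div^k,\mc B_k)$ consists of two lines, in degrees $2k-1$ and $2k$.

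Put $t=[\varpi]-1$. The $1$-primary part is a sum of shifts of modules $\Lambda[t]/t^e$, and each summand contributes two lines to the homology. It is therefore $(\Lambda[t]/t^e)[-2k]$ for some $e\geq1$. Finally, the $1$-primary part of $\mathsf A_{j_1}*\dots*\mathsf A_{j_s}[-s]$ lies in degrees $\le2s$, with a line in degree $2s$. Only the single term with $s=k$ reaches degree $2k$, so $e=1$.
\end{proof}

\subsection{Eisenstein series and constant terms}
For $P=MU_P$ consider $\Bun_M\xleftarrow{\mathfrak q}\Bun_P\xrightarrow{\mathfrak p}\Bun_G$. On the component of degree $\theta$ put $\IC_P=\delta_P^{1/2}[-\langle2\rho_P,\theta\rangle]$. This is pulled back from $\Bun_{M/M^{\rm der}}$, and we use the same symbol for all its pullbacks. Define
\[\Eis_P=\mathfrak p_!(\mathfrak q^*(-)\otimes\IC_P),\qquad\CT_P=\mathfrak q_!(\mathfrak p^*(-)\otimes\IC_P).\]
These functors preserve colimits, and they are transitive by base change. We renormalize the functors of a stratum by
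\[\iota_{b?}=i_{b?}(-\otimes\delta_b^{1/2})[-d_b],\qquad\iota_b^?=\delta_b^{-1/2}\otimes i_b^?[d_b]\qquad(?=!,*).\]
Thus $\mc G^b_{b'}=\iota_{b'}^*\iota_{b*}$. The letter $j$ denotes the inclusion of a semistable stratum. We use the following known results.
\begin{itemize}
\item[(E1)] The map $\mathfrak q$ is cohomologically smooth, with dualizing complex $\IC_P^{\otimes2}$ \cite{HI}. For a Borel subgroup it is a tower of torsors under stacks $\mc T(L)$, so $\mathfrak q_!\mathfrak q^!=\mathrm{id}$.
\item[(E2)] $\Eis_P$ is left adjoint to $\CT_{\bar P}$, and $\CT_{\bar P}$ preserves ULA objects \cite[Theorem 1.2.1]{HHS}.
\item[(E3)] If $P$ is the Harder--Narasimhan parabolic of $b$, then $\iota_{b!}=\Eis_Pj_!$, $\iota_b^*=j^*\CT_P$ and $\iota_b^!=j^*\CT_{\bar P}$. If a semistable bundle for the Levi factor of a parabolic $Q$ induces a semistable $G$-bundle $b$, then $\Eis_Qj_!=j_!\ind_{Q_b}^{G_b}$ \cite[\S2.2]{HHS}.
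\item[(E4)] For admissible $\pi$, the sheaves $\iota_{b!}\pi^\vee$ and $\iota_{b*}\pi$ are ULA and Verdier dual \cite[V.6, V.7]{FS}. Consequently $\mc G^b_{b'}(\pi)=(\iota_{b'}^!\iota_{b!}\pi^\vee)^\vee$.
\end{itemize}

\section{Morphisms between Eisenstein series}

Let $P=MU_P$ be a parabolic and $B'$ a Borel subgroup. Let
\[\mc Z_{P,B'}\subset\Bun_P\times_{\Bun_G}\Bun_{B'}\]
be the locus where, generically on each geometric fibre of the curve, the two reductions have the relative position of the pair $(P,B')$. The projection from the relative curve to its base is open. So the locus where the relative position lies everywhere in a given Schubert variety is closed. Identifying $\Bun_{B'}$ with $\Bun_{wB'}$, we see that the fibre product is stratified by the $\mc Z_{P,wB'}$ for $w\in W_M\backslash W$.

Pulling back to $\mc Z_{P,B'}$, tensoring with $\IC_P\otimes\IC_{B'}$ and applying $!$-pushforward defines functors
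\[\Psi_{B'|P}:D(\Bun_M)\to D(\Bun_T),\qquad\Psi_{P|B'}:D(\Bun_T)\to D(\Bun_M).\]
By base change and excision, there are finite filtrations with
\begin{equation}\label{bruhat}
\operatorname{gr}(\CT_{B'}\Eis_P)=\bigoplus_ww^{-1}\circ\Psi_{wB'|P},\qquad\operatorname{gr}(\CT_P\Eis_{B'})=\bigoplus_w\Psi_{P|wB'}\circ w .
\end{equation}

\subsection{The rank one kernel}
Suppose $G$ has semisimple rank one. By (H1) it is the product of $\GL_2$ and a split torus. The torus plays no role and we suppress it. Let $B$ be a Borel subgroup, with root $\beta$.

\begin{proposition}\label{kernel}
We have $\Psi_{\bar B|B}=\bigoplus_{k\ge0}\Psi_\beta^k$, where $\Psi^k_\beta$ raises the degree by $k\beta^\vee$ and $\Psi_\beta^0=\mathrm{id}$. Let $N$ be $\xi$-primary with $\xi_\beta\neq1$, and put $t_\beta=\xi_\beta(\varpi)^{-1}\beta^\vee(\varpi)-1$. For $k\geq1$, functorially in $N$,
\[\Psi_\beta^k(N)=\begin{cases}(N/t_\beta)[-2k],&\xi_\beta=|\cdot|,\\N/t_\beta,&\xi_\beta=|\cdot|^{-1},\\0,&\text{otherwise.}\end{cases}\]
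\end{proposition}
\begin{proof}
A point of $\mc Z_{B,\bar B}$ is an extension $0\to L_1\to V\to L_2\to0$ with a surjection $V\to L_1'$ that is fibrewise nonzero on $L_1$. Thus $L_1'=L_1(D)$ for some $D\in\Div^k$, and we obtain a surjection $g:L_2\to L_1(D)/L_1$. Conversely $V$ is the fibre product of $L_2$ and $L_1(D)$ over $L_1(D)/L_1$. The two $T$-bundles are $(L_1,L_2)$ and $(L_1(D),L_2(-D))$. This gives the first assertion, and shows that
\[\IC_B\otimes\IC_{\bar B}=|\mc O(D)|^{-1}[2k].\]

Let $Y_k$ classify $(L_1,L_2,D,g)$ with $g$ arbitrary, and put $L=L_1\otimes L_2^{-1}$. The map $Y_k\to\Bun_T\times\Div^k$ is $v$-locally a tower of affine lines, and it is a base change of $\mc T(L)\to\mc T(L(D))$. By Proposition \ref{bc}(2), the $!$-pushforward of $\Lambda$ along it is $|\mc O(D)|[-2k]$. This cancels the twist above.

A divisor $D'$ acts on $\bigsqcup Y_k$ through the inclusion $L_1(D)/L_1\subset L_1(D+D')/L_1$. Lemma \ref{bar} applies, with $Y_k^\circ$ the locus where $g$ is surjective. The term indexed by $(n,j_1,\dots,j_s)$ contributes
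\[N*\mathsf A_n*\mathsf A'_{j_1}*\dots*\mathsf A'_{j_s}[-s],\qquad\mathsf A_j'=\mathsf A_j\otimes|\cdot|^{-1}[2j],\]
where $\mathsf A_0$ is the unit. For $n,j\geq1$, the constituents of $\mathsf A_n$ are $1$ and $|\cdot|$, and those of $\mathsf A'_j$ are $|\cdot|^{-1}$ and $1$. These three characters are distinct by (H2).

So all terms vanish unless $\xi_\beta=|\cdot|^{\pm1}$. If $\xi_\beta=|\cdot|$, only $N*\mathsf A_k=(N/t_\beta)[-2k]$ survives. If $\xi_\beta=|\cdot|^{-1}$, only the terms with $n=0$ survive. They give $N*(\mathsf B_k\otimes|\cdot|^{-1})[2k]$, which is $N/t_\beta$ by Lemma \ref{B}.
\end{proof}

\subsection{Reduction to rank one}
We return to general $G$. Given $P$ and $B'$, put $B_M=B'\cap M$ and $B=B_MU_P$.

\begin{lemma}\label{strata}
The map $\mc Z_{B,B'}\to\mc Z_{P,B'}$ is the disjoint union of the strata of a locally closed stratification.
\end{lemma}
\begin{proof}
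If $(P_1,B_1')$ is conjugate to $(P,B')$, then $(P_1\cap B_1')U_{P_1}$ is the unique Borel subgroup $B_1\subset P_1$ with $(B_1,B_1')$ conjugate to $(B,B')$. So the $M$-bundle underlying a point of $\mc Z_{P,B'}$ has a canonical generic $B_M$-reduction. The stack $\mc Z_{B,B'}$ classifies its extensions to the whole curve.

Let $V$ be the dual Weyl module with a regular $B$-dominant highest weight $\omega$. Let $V_M$ be the sum of the weight spaces in $\omega+\Z\Phi_M$. It is $P$-stable and is a dual Weyl module of $M$. Let $\omega'$ be its lowest weight, and let $V'\subset V$ be the sum of the weight spaces that are $\geq\omega'$ for the order defined by $B'$. Then $V_M\subset V'$, and $V'$ has the character $\omega'$ as a $B'$-quotient.

Twist $V_M$ by the $P$-reduction and $V'$ by the $B'$-reduction. The inclusion holds generically on all geometric fibres, hence everywhere. We obtain a fibrewise nonzero map $\kappa:\mc V_M\to\mc L^{\omega'}$, which is the Pl\"ucker coordinate of the generic reduction. Stratify by the degree of its zero divisor. By Lemma \ref{saturate}, on each stratum the image of $\kappa$ is a line bundle quotient of $\mc V_M$. It satisfies the Pl\"ucker equations since it does so generically, so it is the required extension. Conversely, if an extension exists in a family, then the degree of the zero divisor is locally constant.
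\end{proof}

When $P=B$, the map $\kappa$ is a map of line bundles, so it defines a divisor $D$ on $\mc Z_{B,B'}$. Since $\omega$ is regular, $\kappa$ vanishes on the boundary of the Schubert cell. So away from $D$ the two reductions are exactly in position $(B,B')$.

\begin{lemma}\label{equivariance}
The $!$-pushforward of $\Lambda$ along $\mc Z_{B,B'}\to\Bun_{B_M}\times\Bun_T$ is a pullback from $\Bun_T\times\Bun_T$.
\end{lemma}
\begin{proof}
We prove the stronger statement in which we also remember $D$. By (E1), a complex $\mc K$ is a pullback along $\mathfrak q$ if and only if $\mc K\to\mathfrak q^!\mathfrak q_!\mc K$ is an isomorphism. This can be checked over a geometric point $y$ of $\Bun_T\times\Bun_T\times\Div^j$. Let $\mc Z_y\to\mc Y_y$ be the map of fibres. Choose a point $x$ of the curve outside $D$, with local parameter $z$, and trivialize the first $T$-bundle on the formal disc at $x$.

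Let $U$ be the unipotent radical of $B\cap B'$. Write $U=U^0\rtimes N_M$, where $U^0=U\cap U_P$ and $N_M$ is the unipotent radical of $B_M$. Near $x$ the two reductions meet in a $(B\cap B')$-bundle. Its trivializations on the disc, compatible with that of the $T$-bundle, form an $L^+U$-torsor $\mc Z^\infty\to\mc Z_y$. The loop group $LU$ acts on $\mc Z^\infty$ by Beauville--Laszlo regluing. In the same way $LN_M$ acts on an $L^+N_M$-torsor $\mc Y^\infty\to\mc Y_y$, and $\mc Z^\infty\to\mc Y^\infty$ is equivariant.

For a $B$-dominant cocharacter $\mu$ put $K=z^{-\mu}L^+Uz^{\mu}=K^0\rtimes K_M$. This group contains $L^+U$. The map $\mc Z^\infty/K\to\mc Y^\infty/K_M$ is the map $\mc Z_{y'}\to\mc Y_{y'}$, where $y'$ is obtained by twisting both $T$-bundles by $\mu\cdot x$. Choose $\mu$ so that the line bundles attached to the roots of $N_M$ have positive degree at $y'$. Then $\mc Y_{y'}$ is the classifying stack of an iterated extension of positive Banach--Colmez spaces. By \cite[Proposition V.2.1]{FS}, every complex on it is pulled back from the point.

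We have $\mc Z_{y'}\times_{\mc Y_{y'}}\mc Y_y=\mc Z^\infty/(K^0\rtimes L^+N_M)$, since both are bundles over $\mc Z_{y'}$ with fibre $K_M/L^+N_M$. We pass from $L^+U$ to $K^0\rtimes L^+N_M$ by enlarging the root groups of $U^0$ by one power of $z$ at a time, in order of decreasing height. Each group in this chain is normal in the next, with quotient $\mathbb G_a^\diamond$. So the map from $\mc Z_y$ to the fibre product is a tower of $\mathbb G_a^\diamond$-torsors, and it pushes $\Lambda$ to a shift of $\Lambda$. By base change, the complex on $\mc Y_y$ is pulled back from $\mc Y_{y'}$, hence from the point.
\end{proof}

\begin{proposition}\label{GK}
Fix a connected component of the source and of the target. The following functors have finite filtrations with the indicated graded pieces.
\begin{enumerate}
\item For $P,B',B$ as above, $\Psi_{B'|P}$ has pieces $\Psi_{B'|B}\circ\CT_{B_M}^\mu$, and $\Psi_{P|B'}$ has pieces $\Eis^\mu_{B_M}\circ\Psi_{B|B'}$. Here $\mu\in X_*(T)$.
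\item Let $B,B'$ be any Borel subgroups. List $\Phi_B\setminus\Phi_{B'}=\{\beta_1,\dots,\beta_r\}$ along a minimal gallery from $B$ to $B'$. Then $\Psi_{B'|B}$ has pieces $\Psi_{\beta_r}^{k_r}\circ\dots\circ\Psi_{\beta_1}^{k_1}$, where $k_i\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the setting of (1), let $\mc K$ be the $!$-pushforward of $\Lambda$ from $\mc Z_{B,B'}$ to $\Bun_T\times\Bun_T$. By (E1), the complex in Lemma \ref{equivariance} is the pullback of $\mc K\otimes\IC_{B_M}^{\otimes2}$. Also $\IC_B=\IC_P\otimes\IC_{B_M}$. Hence the correspondence $\mc Z_{B,B'}$ between $\Bun_{B_M}$ and $\Bun_T$, with kernel $\IC_P\otimes\IC_{B'}$, induces in the two directions the functors
\begin{equation}\label{factor}
\mc F\mapsto\Psi_{B'|B}\bigl(\mathfrak q_!(\mc F\otimes\IC_{B_M})\bigr),\qquad N\mapsto\mathfrak q^*\Psi_{B|B'}(N)\otimes\IC_{B_M}.
\end{equation}
Together with Lemma \ref{strata}, this gives the filtrations in (1).

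For (2) we use induction on $r$. If $r=0$ then $\mc Z_{B,B}=\Bun_B$, and $\Psi_{B|B}=\mathrm{id}$ by (E1). Otherwise let $P\supset B$ be the parabolic of semisimple rank one attached to $\beta_1$, and let $B_1=s_{\beta_1}B$. Then $B_1\cap M=B'\cap M$. The Borel subgroups of $P$ in position $(B,B')$ with $B'$ are exactly those different from $B_1$. So Lemma \ref{strata} stratifies $\mc Z_{B,B'}$ by the components of
\[\mc Z_{B\cap M,\,B_1\cap M}\times_{\Bun_{B_1\cap M}}\mc Z_{B_1,B'}.\]
By \eqref{factor}, these contribute the functors $\Psi_{B'|B_1}\circ\Psi_{\beta_1}^k$.

The same induction shows that the two degrees of a point of $\mc Z_{B,B'}$ differ by an element of $\sum_i\Z_{\geq0}\beta_i^\vee$. The $\beta_i$ are positive for $B$, and in (1) they are roots of $U_P$. So only finitely many strata occur between fixed components.
\end{proof}

\subsection{Eisenstein series at $\chi$}
Let $(R,\mathfrak m)$ be the completion of $\Lambda[T(E)/T(\mc O_E)]$ at its augmentation ideal. By (H1), the elements $t_\alpha=[\alpha^\vee(\varpi)]-1$ for $\alpha\in S$ are part of a regular system of parameters. Put
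\[\I=\chi\otimes R\Gamma_{\mathfrak m}(R).\]
This is a $\chi$-primary complex, and $\RHom(\I,\I\otimes_RK)=K$ for every perfect complex $K$ over $R$. On $\chi$-primary complexes, $\RHom(\I,-)$ is derived completion, which is conservative. It vanishes on $\xi$-primary complexes for $\xi\neq\chi$.

Define
\[\mc E_B^\lambda=\Eis_B^\lambda(\I),\qquad F_B^\lambda=\RHom(\mc E_B^\lambda,-)=\RHom(\I,\CT_{\bar B}^\lambda(-)).\]
Let $\mc C_G(\chi)$ be the category of objects built from the $\mc E_B^\lambda$. For $\alpha\in S$, let $\e_\alpha(B)$ be the sign with $\e_\alpha(B)\alpha\in\Phi_B$.

\begin{corollary}\label{table}\hfill
\begin{enumerate}
\item $\RHom(\mc E_{B'}^{\lambda'},\mc E_B^\lambda)$ vanishes unless $\lambda'-\lambda=\sum_{\alpha\in S}k_\alpha\alpha^\vee$ with $k_\alpha\e_\alpha(B)\geq0$ and $k_\alpha\e_\alpha(B')\geq0$ for all $\alpha$. In that case it is $R/(t_\alpha:k_\alpha\ne0)$, placed in degree $2\sum\max(k_\alpha,0)$. The actions of $R$ through the source and the target agree.
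\item For $A\in\mc C_G(\chi)$, each component of $\CT_PA$ is built from objects of the categories $\mc C_M(w\chi)$, $w\in W$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Propositions \ref{kernel} and \ref{GK}(2), the functors $\Psi$ between Borel subgroups preserve $w\chi$-primary complexes. On each component they send $w\I$ to a complex built from $w\I$. So (2) follows from \eqref{bruhat} and Proposition \ref{GK}(1).

As $\chi$ is regular, the $\chi$-primary part of $\CT_{\bar B'}\Eis_B\I$ is $\Psi_{\bar B'|B}\I$. The roots occurring in Proposition \ref{GK}(2) are those of $\Phi_B\cap\Phi_{B'}$. A graded piece vanishes unless $k_i=0$ for all $\beta_i\notin\pm S$. Since $S$ is linearly independent, at most one piece survives in degree $\lambda'$. Proposition \ref{kernel} computes it, which gives (1).
\end{proof}

In particular $\RHom(\mc E_{B'}^\lambda,\mc E_B^\lambda)$ is free of rank one over $R$, in degree $0$. We call a basis element a \emph{generator}.

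\subsection{The functional equation}
Suppose again that $G$ has semisimple rank one, with roots $\pm\alpha$ and reflection $s$. Write $+$ and $-$ for the Borel subgroups with roots $\alpha$ and $-\alpha$. Choose generators $u^\lambda:\mc E_+^\lambda\to\mc E_-^\lambda$ and $v^\lambda:\mc E_-^\lambda\to\mc E_+^\lambda$.

\begin{proposition}\label{FE}\hfill
\begin{enumerate}
\item If $\chi_\alpha\ne|\cdot|^{\pm1}$, then $u^\lambda$ is an isomorphism.
\item If $\chi_\alpha=|\cdot|$, then $u^\lambda v^\lambda$ and $v^\lambda u^\lambda$ are unit multiples of $t_\alpha$, and $\Cone(u^\lambda)\cong\Fib(v^{\lambda+\alpha^\vee})$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work on one component of $\Bun_G$ and index degrees by $c=\frac12\langle\alpha,\lambda\rangle$. In case (2), write $\chi=\psi\delta_+^{1/2}$, where $\psi$ is a character of $(G/G^{\rm der})(E)$.

\emph{Step 1: the semistable stalk.} Let $A\in\mc C_G(\chi)$. We claim that $j^*A$ is bounded, that its cohomology is a union of finite length representations, and that their constituents are as follows. In even degree they are constituents of $\ind\chi$. In odd degree there are none in case (1), and there is only $\psi$ in case (2).

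By passing to colimits, it suffices to treat $\Eis_+^\lambda(\xi)$ for $\xi=\xi_1\boxtimes\xi_2\in\{\chi,s\chi\}$. Its stalk at $V$ is the compactly supported cohomology of the space of subbundles $L\subset V$ of a given degree. Up to shift, the coefficients are
\[(\xi_\alpha|\cdot|)(L)\otimes(\xi_2|\cdot|^{-1/2})(\det V).\]
By Lemma \ref{bar}, the stalk is built from the analogous cohomology of the spaces of all nonzero maps $L\to V$, for various $\deg L$. If $\deg L$ is the slope of $V$, we get $\ind\xi$. If it is smaller, the cohomology of $\mathrm{Hom}(L,V)\setminus0$ consists of the characters $1$ and $|\det V||L|^{-2}$. Take homology for $\mathrm{Aut}(L)=E^\times$. The result vanishes unless $\xi_\alpha=|\cdot|^{\mp1}$. In that case its only constituent is $\xi_2|\cdot|^{\mp1/2}\circ\det$, which is $\psi$. This proves the claim.

\emph{Step 2: full faithfulness.} Let $m$ be $+\infty$ or a real number that is not one of the indices. Define
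\[\mc L_m=\{A\in\mc C_G(\chi):F_+^aA=0\text{ for }a<m,\quad F_-^aA=0\text{ for }a>m\}.\]
Consider the unstable stratum with index $a>0$. By (E3), the $\chi$-primary parts of the stalk and the costalk of $A$ are detected by $F_-^a$ and $F_+^a$ respectively. Their $s\chi$-primary parts are detected by $F_+^{-a}$ and $F_-^{-a}$. There are no other parts.

In each of these two pairs, one functor vanishes on all of $\mc L_m$. Hence $\RHom(\iota_a^*A,\iota_a^!A')=0$ for $A,A'\in\mc L_m$. Now $A$ is supported on finitely many strata, so the cone of $j_!j^*A\to A$ is built from the $\iota_{a!}\iota_a^*A$. Therefore $j^*$ is fully faithful on $\mc L_m$.

\emph{Step 3: case (1).} By Corollary \ref{table}, $A=\Cone(u^c)$ lies in $\mc L_\infty$. In even degree, $F_+^0A=0$ says that $\chi$ is not an exponent of $r_-j^*A$. But $\ind\chi$ is irreducible and has this exponent. So Step 1 gives $j^*A=0$ in both parities, and Step 2 gives $A=0$.

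\emph{Step 4: case (2).} The composites $u^cv^c$ and $v^cu^c$ are the same element $f_c\in R$. It kills $F_+^{c+1}\mc E_+^c=(R/t_\alpha)[-2]$, because $F_+^{c+1}\mc E_-^c=0$. So $t_\alpha$ divides $f_c$.

Put $m=c+\frac12$. By Corollary \ref{table}, both $\Cone(u^c)$ and $\Fib(v^{c+1})$ lie in $\mc L_m$. Their derived endomorphisms are $F_-^c\Cone(u^c)$ and $F_+^{c+1}\Cone(v^{c+1})$. These are the cones of $f_c$ and $f_{c+1}$ on $R$.

For $A\in\mc L_m$, all constituents of $j^*A$ equal one representation $\pi$ that depends only on $m$. In odd degree this is Step 1. In even degree, the vanishing of $F_+^0$ or $F_-^0$ excludes one of $\psi$ and $\psi\otimes\mathrm{St}$. By Lemma \ref{gl2}, $j^*A=\pi\otimes N$ for a torsion complex $N$ over $\bar R=R/t_\alpha$. The complex $\RHom(N,\Lambda)=\RHom(A,j_*\pi)$ is finite dimensional by (E2) and (E4). By Nakayama's lemma, the derived completion $\widehat N$ is perfect.

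For our two objects, $\widehat N$ is nonzero and has no self-extensions of positive degree. A minimal free model then has only one term, so $\widehat N$ is a shifted free module. Its endomorphism ring is a quotient of $R$, so its rank is one. Thus $R/(f_c)\cong\bar R$, and $f_c$ is a unit multiple of $t_\alpha$. By Step 2, the two objects are isomorphic up to shift. The shift is zero, since $F_-^c$ sends both to $\bar R$ in degree $0$.
\end{proof}

We return to general $G$.

\begin{corollary}\label{flip}
Up to isomorphism, $\mc E_B^\lambda$ depends only on $\lambda$ and $\e=\e(B)\in\{\pm1\}^S$, and every $\e$ occurs. Write it as $\mc E^\lambda_\e$. A generator changing one sign $\e_\alpha$ is, up to isomorphisms, induced from the Levi subgroup with roots $\pm\alpha$.

Suppose that $\lambda'-\lambda=\sum_{\gamma\in S}k_\gamma\gamma^\vee$ with $k_\alpha=0$. Consider the map on $\RHom(\mc E^{\lambda'}_{\e'},\mc E^\lambda_\e)$ given by composition with a generator that changes $\e_\alpha$ or $\e'_\alpha$. It is an isomorphism if $\e_\alpha=\e'_\alpha$. Otherwise it is $t_\alpha$ times an isomorphism.
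\end{corollary}
\begin{proof}
Since $S$ is linearly independent, all sign vectors occur. Two that differ only at $\alpha$ are realized by chambers adjacent along the wall of $\alpha$. Two chambers with the same signs are joined by a gallery crossing no wall of $S$. So Proposition \ref{FE}(1) and transitivity give the first assertion.

Let $P$ have Levi factor $M$ with roots $\pm\alpha$. Let $A$ be the cone of the generator for $M$, in degree $\lambda$, whose source has sign $\e_\alpha$. Suppose that $\e_\alpha(B')=\e_\alpha$. Then $F^\lambda_{B'\cap M}A=0$.

We claim that $F_{B'}^{\lambda'}\Eis_PA=0$. By regularity, only the identity coset in \eqref{bruhat} contributes a $\chi$-primary part. By Proposition \ref{GK}, its graded pieces are obtained from the $\chi$-primary parts of $\CT^\mu_{\bar B'\cap M}A$, with $\mu\in\lambda+\Z\alpha^\vee$, by applying functors $\Psi_\beta^k$ with $\beta\neq\pm\alpha$. A nonzero piece has $\lambda'-\mu\in\sum_{\gamma\in S\setminus\{\alpha\}}\Z\gamma^\vee$. This forces $\mu=\lambda$, and that piece vanishes. The claim follows.

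Taking $\lambda'=\lambda$ shows that the induced map is a generator. With Proposition \ref{FE}(2), we get the rule for changing $\e_\alpha$. For the source, suppose the modules are nonzero. They are then free of rank one over the domain $R/(t_\gamma:k_\gamma\neq0)$. Let a generator changing $\e'_\alpha$ act by $x$ when $\e_\alpha=\e'_\alpha$, and by $y$ otherwise. It commutes with changing $\e_\alpha$, so $y=t_\alpha x$ up to a unit. Also $y$ divides $t_\alpha$. Hence $x$ is a unit.
\end{proof}

\section{Gluing sheaves along strata of $\Bun_G$}

\subsection{Sheaves attached to cells}
A \emph{cell} is a subset
\[\f=\lambda+\sum_{\alpha\in J}[0,1]\,\alpha^\vee\subset X_*(T)_{\mathbb R},\qquad\lambda\in X_*(T),\quad J\subset S.\]
A \emph{sign vector} for $\f$ is an element $\e\in\{-1,0,1\}^S$ that vanishes exactly on $J$.

Starting from one $\mc E^\lambda_\eta$, consider the objects obtained by changing the signs in subsets of $J$. By Corollary \ref{flip}, a composite of generators changing distinct signs is a generator. Choose a generator from the initial object to each of the others. These choices determine a unique commutative cube whose edges are generators. Rescaling the vertices by units shows that such a \emph{cube of generators} is unique up to isomorphism. The mapping spaces involved are discrete, so it is a cube in the $\infty$-category $D(\Bun_G)$.

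Take the cube whose initial sign vector is $+1$ on $J$ and agrees with $\e$ elsewhere. Let $X(\f,\e)$ be its total cofibre.

\begin{lemma}\label{cells}
The complex $\RHom(X(\f',\e'),X(\f,\e))$ vanishes unless the centre of $\f'$ minus the centre of $\f$ has the form $\sum_{\alpha\in S}n_\alpha\alpha^\vee$, with $\e_\alpha n_\alpha\geq0$ and $\e'_\alpha n_\alpha\geq0$ for all $\alpha$. In that case it is
\[R/(t_\alpha:\e_\alpha=0\text{ or }n_\alpha\neq0),\quad\text{placed in degree }2\sum_\alpha\max(n_\alpha,0).\]
If $n_\alpha=0$ and $\e_\alpha=\e'_\alpha\neq0$, then changing either of these two signs by a map of cubes of generators induces an isomorphism on this complex.
\end{lemma}
\begin{proof}
By Corollary \ref{table} we may assume that the base vertices differ by $\sum k_\alpha\alpha^\vee$. The nonzero complexes of morphisms between vertices of the two cubes then all lie in the same degree. They are free of rank one over the domain $R/(t_\alpha:k_\alpha\neq0)$. So the required cohomology is that of the total complex of a commutative cube of such modules.

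By Corollary \ref{flip}, its edges are unit multiples of $1$ or $t_\alpha$. The units form a cocycle on a cube, so a change of bases removes them. The total complex is therefore a tensor product over $\alpha\in S$ of the following factors. Say that a cell is \emph{long} if it extends in the direction $\alpha$.
\begin{itemize}
\item If $k_\alpha>0$, only the signs $(+,+)$ contribute. They give $R/t_\alpha$ in degree $2k_\alpha$, raised by one if $\f'$ is long and lowered by one if $\f$ is long. This degree is $2n_\alpha>0$.
\item If $k_\alpha<0$, only $(-,-)$ contributes. It gives $R/t_\alpha$ in degree $0$, and $n_\alpha<0$.
\item If $k_\alpha=0$ and neither cell is long, we get $R$ in degree $0$.
\item If $k_\alpha=0$ and only $\f$ is long, then $n_\alpha=-\frac12$. We get zero for $\e'_\alpha=1$, and $R/t_\alpha$ in degree $0$ for $\e'_\alpha=-1$.
\item If $k_\alpha=0$ and only $\f'$ is long, then $n_\alpha=\frac12$. We get zero for $\e_\alpha=-1$, and $R/t_\alpha$ in degree $1$ for $\e_\alpha=1$.
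\item If $k_\alpha=0$ and both cells are long, we get $R/t_\alpha$ in degree $0$.
\end{itemize}
The $t_\alpha$ form a regular sequence, so the formula follows. The last assertion holds term by term, by Corollary \ref{flip}.
\end{proof}

\begin{lemma}\label{triangles}
Let $\f_0$ and $\f_1=\f_0+\alpha^\vee$ be opposite facets of $\f$. Let $\e^\pm$ be obtained from a sign vector $\e$ for $\f$ by setting $\e_\alpha=\pm1$. There are exact triangles
\[X(\f_0,\e^+)\to X(\f_0,\e^-)\to X(\f,\e),\qquad X(\f,\e)\to X(\f_1,\e^-)\to X(\f_1,\e^+).\]
\end{lemma}
\begin{proof}
The first holds by definition. For the second, view $X(\f,\e)$ as the total cofibre of a cube, in the directions $J\setminus\{\alpha\}$, of cones of generators at $\lambda$. Likewise the fibre of $X(\f_1,\e^-)\to X(\f_1,\e^+)$ is the total cofibre of a cube of fibres of generators at $\lambda+\alpha^\vee$. Corresponding vertices of the two cubes are isomorphic, by inducing Proposition \ref{FE}(2).

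By the calculation in Lemma \ref{cells}, the complex of morphisms between two vertices of either cube is $R/t_\alpha$ in degree $0$, and all composites of edges generate. So we can rescale the isomorphisms to commute with the maps out of the initial vertex. They then commute with all edges, and the cubes are isomorphic.
\end{proof}

\subsection{Principal series on the strata}
For a $\chi$-slope $\nu$, let $\f_\nu$ be the cell containing $\nu$ in its relative interior. Its directions are the simple roots of $L$, and its centre has coordinates $\widehat{\nu_\alpha}$. If $(\nu,\e)$ is a label, then $\e$ is a sign vector for $\f_\nu$.

Put $R_\nu=R/(t_\alpha:\alpha\in S,\ \nu_\alpha\notin\Z)$. This is the completed group ring of $\pi_1(L)$, which is the quotient of $L_b(E)$ by its maximal compact subgroup. Put $\I_\nu=\chi_\nu\otimes R\Gamma_{\mathfrak m}(R_\nu)$. Fix a $W$-invariant inner product on $X_*(T)_{\mathbb R}$.

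\begin{proposition}\label{standard}
For every label, $X(\f_\nu,\e)\cong\iota_{b!}\ind_{Q_b}^{G_b}\I_\nu$.
\end{proposition}
\begin{proof}
Let $P$ be the parabolic whose roots are nonnegative on $\nu$. By Corollary \ref{flip} and transitivity, $\Eis_{QU_P}$ carries the cube for $L$ to the cube for $G$. By (E3) we may therefore assume that $G=L$. Then $S=\Delta$, the slope $\nu$ is central, and no $\nu_\alpha$ is an integer. Write $X=X(\f_\nu,0)$.

We first show that $X$ is supported on the semistable stratum. By Lemma \ref{cells}, if $F_B^\lambda X\neq0$ then $\lambda-\nu$ is a nonnegative combination of the coroots of $B$. By conjugation, the same holds if $\RHom(\Eis_B^\lambda(w\I),X)\neq0$ for some $w\in W$.

Let $b'$ be an unstable point in the same component, with slope $\nu'$ and Harder--Narasimhan parabolic $P'=M'U'$. Suppose that $\iota_{b'}^*X\neq0$. Then the corresponding component of $\CT_{P'}X$ is nonzero. By Corollary \ref{table}(2) and (E2), we have $\RHom(\Eis_B^\lambda(w\I),X)\neq0$ for some $B\subset\bar P'$ and some $\lambda\in\nu'+\Q\Phi_{M'}^\vee$. The coroots of $B$ pair nonpositively with $\nu'$. On the other hand,
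\[(\lambda-\nu,\nu')=(\nu'-\nu,\nu')=|\nu'-\nu|^2>0 .\]
This is a contradiction. Hence $X=j_!\Pi$ for some $\Pi\in D(G_b(E))$.

Next, regard $\chi_\nu$ as a local system on $\Bun_G$, pulled back from $\Bun_{G/G^{\rm der}}$. By (E1),
\[\CT_{\bar B}^\lambda(\chi_\nu)=\chi_\nu\delta_B^{1/2}[-\langle2\rho_B,\lambda\rangle].\]
By regularity, this character is $\chi$ only for $B=B_0$. So only the initial vertex of the cube contributes to $\RHom(X,\chi_\nu)$. If $\lambda$ is the base vertex of $\f_\nu$, we obtain a line in degree
\[\langle2\rho_{B_0},\lambda\rangle+\#\Delta=\sum_{\alpha\in\Delta}(1-2\{\nu_\alpha\}),\]
where braces denote fractional parts. Let $w_0\in W$ be the longest element. The vector $\nu-\lambda=\sum\{\nu_\alpha\}\alpha^\vee$ is fixed by $w_0$ modulo the coroot lattice. Thus $\{\nu_\alpha\}+\{\nu_{-w_0\alpha}\}=1$, and the degree is $0$.

The endomorphism ring $R_\nu$ of $\Pi$ is local, so $\Pi$ is indecomposable. By Lemma \ref{banal}, $G_b(E)$ is compact modulo its centre, and its maximal compact subgroup acts semisimply. Hence $\Pi=\chi_\nu\otimes N$ for a complex $N$ of $\Lambda[\pi_1(G)]$-modules.

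The centre acts on $\Pi$ through its action on $\I$, and its image has finite index in $\pi_1(G)$. So $N$ is supported at finitely many closed points, and by indecomposability only at the augmentation ideal. Since $\RHom(N,\Lambda)=\Lambda$, Nakayama's lemma shows that the derived completion of $N$ is $R_\nu$. Therefore $N=R\Gamma_{\mathfrak m}(R_\nu)$.
\end{proof}

Let $\mc P_\nu\subset D(G_b(E))$ consist of the objects built from the $\ind_{Q_b}^{G_b}\I_\nu$, for all $Q\subset M$ with Levi factor $L$. Each such $Q$ belongs to a label. For $\Pi\in D(G_b(E))$ put
\[h_{\nu,\e}(\Pi)=\RHom(X(\f_\nu,\e),\iota_{b!}\Pi)=\RHom(\I_\nu,r_{\bar Q_b}\Pi).\]

Let $\Pi\in\mc P_\nu$. Its cohomology is a union of finite length representations, whose constituents occur in the principal series of $\chi_\nu$. The complex $h_{\nu,\e}(\Pi)$ is the derived completion of the $\chi_\nu$-primary part of the Jacquet module. If it is finite dimensional, it equals that primary part. So Lemma \ref{banal}(3) gives the following principle.
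\begin{itemize}
\item[($*$)] If all $h_{\nu,\e}(\Pi)$ are finite dimensional, then the cohomology of $\Pi$ has finite length, and $h_{\nu,\e}(H^i\Pi)=H^ih_{\nu,\e}(\Pi)$. On finite length representations with these constituents, $\bigoplus_\e h_{\nu,\e}$ is exact and faithful.
\end{itemize}

For a sequence $\mathbf s$ in $R$, let $X(\f,\e)/\mathbf s$ be the total cofibre of the cube of these commuting endomorphisms. It is defined because the endomorphism space is discrete, by Lemma \ref{cells}. Given a label $(\nu,\e)$, put
\[\mathfrak g=\f_\nu-\sum_{\alpha\in J(\nu)}[0,1]\,\e_\alpha\alpha^\vee,\qquad\e^0_\alpha=\operatorname{sign}\langle\alpha,\nu\rangle,\qquad a=\#\{\alpha\in J(\nu):\e_\alpha=1\}.\]
Then $\mathfrak g$ is a cell with directions $J(\nu)$, and $\e^0$ is a sign vector for it.

\begin{proposition}\label{irreducible}
The assertions of the introduction about $I_{\nu,\e}$ and its constituents hold. If $\mathbf s$ completes $(t_\alpha)_{\alpha\in J(\nu)}$ to a regular system of parameters of $R$, then
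\[\iota_{b!}\pi_{\nu,\e}^\vee\cong(X(\mathfrak g,\e^0)/\mathbf s)[a].\]
\end{proposition}
\begin{proof}
By Lemma \ref{triangles}, the right side is built from the $X(\f_\nu,\e')$ for labels $(\nu,\e')$. So it is $\iota_{b!}\Pi_\e$ for some $\Pi_\e\in\mc P_\nu$. By Lemma \ref{cells}, $h_{\nu,\e'}(\Pi_\e)$ is $\Lambda$ in degree $0$ if $\e'=\e$, and zero otherwise. By ($*$), $\Pi_\e$ is an irreducible representation.

By second adjointness, an irreducible $\sigma$ is a quotient of $\ind_{Q_b}^{G_b}\chi_\nu$ if and only if $h_{\nu,\e}(\sigma)\neq0$. By Lemma \ref{banal}(3), each $h_{\nu,\e'}$ sends this principal series to a line. So $\Pi_\e$ is its unique irreducible quotient, and its constituents are the $\Pi_{\e'}$, each occurring once. Now take contragredients.
\end{proof}

\subsection{Decomposition of the costalks}
We must still show that no other representations occur in the costalks.

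\begin{lemma}\label{generation}
Every object of $\mc C_G(\chi)$ is built from the $X(\f_\nu,\e)$ attached to labels.
\end{lemma}
\begin{proof}
We treat all $X(\f,\e)$ by induction on the distance from $\f$ to the origin. Only finitely many cells lie within a given distance. Let $\nu$ be the point of $\f$ nearest to the origin. It is orthogonal to the directions of the face containing it in its relative interior. So $\nu$ is a $\chi$-slope, and that face is $\f_\nu$. By Lemma \ref{triangles}, we may assume that $\f=\f_\nu$.

If $(\nu,\e)$ is not a label, then $\e_\alpha\langle\alpha,\nu\rangle<0$ for some $\alpha$. The cell $\f_\nu+[0,1]\e_\alpha\alpha^\vee$ is then strictly nearer to the origin. By Lemma \ref{triangles} and the induction hypothesis, we may change the sign $\e_\alpha$. After finitely many such changes we reach a label.
\end{proof}

\begin{proposition}\label{costalk}
Let $A\in\mc C_G(\chi)$ and $b'\in B(G)$. There is a functorial decomposition $\iota_{b'}^!A=\bigoplus_{\nu'}A_{\nu'}$ with $A_{\nu'}\in\mc P_{\nu'}$, where $\nu'$ runs over the $\chi$-slopes in the $W$-orbit of the slope of $b'$. Moreover
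\[h_{\nu',\e'}(A_{\nu'})=\RHom(X(\f_{\nu'},\e'),A).\]
\end{proposition}
\begin{proof}
Let $\nu_0$ be the slope of $b'$, with parabolic $P'=M'U'$. By (E3), $\iota^!_{b'}A=j^*\CT_{\bar P'}A$. Apply Corollary \ref{table}(2). Then apply Lemma \ref{generation} and Proposition \ref{standard} to each pair $(M',w\chi)$, with the Borel subgroup $wB_0\cap M'$. Only the labels of slope $\nu_0$ survive $j^*$. Now $\nu_0$ is a $w\chi$-slope for $M'$ exactly when $w^{-1}\nu_0$ is a $\chi$-slope for $G$, and conjugation by $w$ identifies the corresponding principal series. So $\iota_{b'}^!A$ is built from objects of the $\mc P_{\nu'}$.

It remains to see that these categories are mutually orthogonal. Suppose that $\nu',\nu''$ lie in the orbit and that $\RHom(X(\f_{\nu''},\e''),X(\f_{\nu'},\e'))\neq0$ for two labels. Whenever $\langle\alpha,\nu'\rangle\neq0$, the coordinate $\nu'_\alpha$ is an integer, so $\nu''_\alpha-\nu'_\alpha$ has the same sign as the difference of the centres. Lemma \ref{cells} then gives
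\[(\nu''-\nu',\nu')=\sum_{\alpha\in S}(\nu''_\alpha-\nu'_\alpha)(\alpha^\vee,\nu')\geq0.\]
As $|\nu''|=|\nu'|$, this forces $\nu''=\nu'$. The last formula follows by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (E4), it suffices to compute $\iota_{b'}^!A$ for $A=\iota_{b!}\pi_{\nu,\e}^\vee$. By Proposition \ref{irreducible}, $A$ lies in $\mc C_G(\chi)$. Fix a summand $A_{\nu'}$ as in Proposition \ref{costalk}.

The numbers $n_\alpha$ of the introduction are the coordinates of the centre of $\f_{\nu'}$ minus the centre of $\mathfrak g$. By Lemma \ref{cells}, $\RHom(X(\f_{\nu'},\e'),X(\mathfrak g,\e^0))$ vanishes unless $\nu'\in\Sigma$ and $(\nu',\e')$ is allowed. In that case it is
\[R/(t_\alpha:\alpha\in J(\nu)\cup K)\ \text{ in degree }d(\nu')+a,\qquad K=\{\alpha\in S\setminus J(\nu):n_\alpha\neq0\}.\]
By ($*$), $A_{\nu'}=0$ for $\nu'\notin\Sigma$.

Let $\nu'\in\Sigma$. Choose $\mathbf s'$ completing $(t_\alpha)_{\alpha\in J(\nu)\cup K}$ to a regular system of parameters. Put $A'=(X(\mathfrak g,\e^0)/\mathbf s')[a]$. Then $h_{\nu',\e'}(A'_{\nu'})$ is a line in degree $d(\nu')$ for allowed labels, and zero otherwise. By ($*$), $A'_{\nu'}=U[-d(\nu')]$ for a representation $U$ whose constituents are the $\pi^\vee_{\nu',\e'}$ with allowed labels, each occurring once.

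Since $h_{\nu',\e^*}(U)$ is a line, there is a nonzero map $I_{\nu',\e^*}^\vee\to U$. Its image $U_0$ satisfies $h_{\nu',\e^*}(U_0)=h_{\nu',\e^*}(U)$. Any other allowed $\e'$ differs from $\e^*$ only at roots with $n_\alpha=0$ and $\e^*_\alpha=\e^0_\alpha\neq0$. By the last assertion of Lemma \ref{cells}, there is a natural transformation $h_{\nu',\e^*}\to h_{\nu',\e'}$ that is bijective on $U$. Hence $h_{\nu',\e'}(U_0)=h_{\nu',\e'}(U)$ for all $\e'$, so $U_0=U$. Thus $V_{\nu'}=U^\vee$ is a subrepresentation of $I_{\nu',\e^*}$ with the stated constituents. It is unique because $I_{\nu',\e^*}$ is multiplicity free.

Finally apply Proposition \ref{irreducible} with $\mathbf s=(\mathbf s',(t_\alpha)_{\alpha\in K})$. It shows that $A_{\nu'}$ is the total cofibre of a cube of dimension $\#K=m(\nu')$, with all vertices $U[-d(\nu')]$ and edges $t_\alpha$. These edges vanish on every $h_{\nu',\e'}$, so they are zero by ($*$). The endomorphism space of a representation is discrete, so the cube is equivalent to the cube of zero maps. Hence
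\[A_{\nu'}\cong\bigoplus_iU^{\oplus\binom{m(\nu')}i}[i-d(\nu')].\]
Taking contragredients proves the theorem.
\end{proof}

\section{Explicit computations for $\Bun_2$ at a singular character}

\begin{proof}[Proof of Proposition \ref{singular}]
The representation $\pi$ is self-dual and $d_{b'}=2k$. By (E3) and (E4), it suffices to study $C=\CT_{\bar B_0}^{k\alpha^\vee}j_!\pi$. For $k<\ell$ we must show that its cohomology is the trivial character in degrees $0$ and $1$. For $k=\ell$ we must find cohomology in some degree $\geq2$.

Let $Y_n$ be the stack of nonzero maps $L\to V$, with $V$ fibrewise trivial and $\deg L=-n$. Map it to $\Bun_T$ by $(\det V\otimes L^{-1},L)$. Replacing $L$ by $L(-D)$ multiplies $\IC_{\bar B_0}$ by $|\mc O(D)|^{-1}[2\deg D]$. Apply Lemma \ref{bar}.

For $n>0$, the fibres of $Y_n\to\Bun_T$ are $(\BC(\mc O(n)^2)\setminus0)/\SL_2(E)$. By Proposition \ref{bc}, $\SL_2(E)$ acts trivially on the cohomology groups of $\BC(\mc O(n)^2)\setminus0$. By Shapiro's lemma, $H_*(\SL_2(E),\pi)$ is the homology of a nontrivial character of $E^\times$, so it vanishes. Thus only the terms with $n=0$ contribute, and
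\[C=r_{\bar B_0}\pi*\mathsf B',\]
where $\mathsf B'$ is the $1$-primary part of $\mathsf B_k\otimes|\cdot|^{-1}[2k]$.

Since $\pi$ is irreducible, $r_{\bar B_0}\pi$ is a nonsplit self-extension of the trivial character. The centre acts trivially on it and $\ell\neq2$. So its restriction along $\alpha^\vee$ is $\Lambda[t]/t^2$, where $t=[\varpi]-1$.

Up to a shift by two, the stalk of $\mc B_k$ at $D$ is the reduced cochain complex of the open interval of divisors $(0,D)$. This interval is the proper part of a product of chains. It is a $(k-2)$-sphere if $D$ is reduced, and contractible otherwise. Let $\sigma:(\Div^1)^k\to\Div^k$ be the sum map. It follows that $\mc B_k[k]$ is the sheaf of underived coinvariants $(\sigma_*\Lambda\otimes\mathrm{sgn})_{S_k}$.

Suppose $k<\ell$. Then the coinvariants are a direct summand. By \eqref{A}, $\mathsf B'[k]$ is the sign summand of the $k$-th tensor power of the complex $\Lambda[t]\xrightarrow{t}\Lambda[t]$, placed in degrees $-1,0$. That summand is $\Lambda[t]\xrightarrow t\Lambda[t]$ in degrees $-k,1-k$. Hence $\mathsf B'=\Lambda[-1]$, and $C=(\Lambda[t]/t^2)\otimes_{\Lambda[t]}\Lambda[-1]$. This proves (1).

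Suppose $k=\ell$. The derived and underived coinvariants of $\sigma_*\Lambda\otimes\mathrm{sgn}$ differ by a complex in negative degrees. It is supported on the small diagonal $\Div^1$, because all other stabilizers have order prime to $\ell$. So after twisting by $|\mc O(D)|^{-1}$, the two have the same cohomology in degree $\ell+2$.

By \eqref{A}, $R\Gamma(\Div^1,|\mc O(D)|^{-1})=\Lambda[-1]\oplus\Lambda[-2]$. By the K\"unneth formula, the cohomology of the derived coinvariants has $C_*(S_\ell,\mathrm{sgn})[-2\ell]$ as a summand. Now $H_{\ell-2}(S_\ell,\mathrm{sgn})\neq0$. Indeed, $\mathbb F_\ell^\times$ acts on $H_{2i-1}(\Z/\ell,\Lambda)$ by the $i$-th power, and this is the sign character for $i=(\ell-1)/2$.

Hence the $E^\times$-homology of $\mathsf B'$ is nonzero in cohomological degree $(\ell+2)+\ell-2\ell=2$. So the top cohomology of $\mathsf B'$ lies in degree $\geq2$. By Nakayama's lemma the same holds for $C$. This proves (2).
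\end{proof}

\appendix
\section{Smooth representations}

\begin{lemma}\label{banal}\hfill
\begin{enumerate}
\item For every $b$, compact open subgroups of $G_b(E)$ have pro-order prime to $\ell$.
\item For a $\chi$-slope $\nu$, the group $L_b$ is anisotropic modulo its centre.
\item The Jacquet module of $\ind_{Q_b}^{G_b}\chi_\nu$ along any parabolic with Levi factor $L_b$ contains $\chi_\nu$ exactly once. Every constituent has $\chi_\nu$ as an exponent along some such parabolic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $G_b(E)$ has an element of order $\ell$, and it lies in a maximal $E$-torus $T'$. As $G_b$ is an inner form of a split Levi subgroup, the Galois group acts on $X_*(T')$ through $W$. Since $T'[\ell]=X_*(T')\otimes\mu_\ell$, some $w\in W$ has the eigenvalue $q^{-1}$ modulo $\ell$. But the eigenvalues of $w$ are roots of unity of order at most the largest Coxeter number. This contradicts (H2).

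(2) A proper parabolic of $L_b$ would give a semistable reduction, of slope $\nu$, to a proper standard Levi subgroup of $L$. Then $\nu_\alpha$ would be an integer for each simple root of $L$ outside that subgroup.

(3) An element of the relative Weyl group that fixes $\chi_\nu$ has a representative in $W$ preserving $B_0\cap L$. This representative fixes $\chi$, so it is trivial. The first assertion now follows from the geometric lemma. By (1) the prime $\ell$ is banal, so cuspidal representations of $G_b(E)$ and of its Levi subgroups are supercuspidal \cite[II.3.9]{V2}. Hence every constituent has a nonzero minimal Jacquet module. Its exponents are Weyl conjugates of $\chi_\nu$, and we conjugate the parabolic.
\end{proof}

Suppose $G$ has semisimple rank one. As $\ell\nmid q^2-1$, the representation $\ind\xi$ is irreducible unless $\xi_\alpha=|\cdot|^{\pm1}$. In the reducible case its constituents are a character and a twist of $\mathrm{St}$, and each has one of the two exponents \cite{V1}.

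\begin{lemma}\label{gl2}
Let $G$ have semisimple rank one and let $b$ be basic. Let $\pi$ be a character of $G_b(E)$ or a twist of $\mathrm{St}$. Then $N\mapsto\pi\otimes N$ is fully faithful on complexes of $\Lambda[\pi_1(G)]$-modules. Every bounded complex whose cohomology is a union of finite length representations with only constituent $\pi$ has this form, with $N$ torsion for the augmentation ideal.
\end{lemma}
\begin{proof}
Let $H$ be the kernel of $G_b(E)\to\pi_1(G)$. We have $\RHom_H(\pi,\pi)=\Lambda$. In the quaternion case this follows from Lemma \ref{banal}(1). In the split case $H/\SL_2(E)$ is compact of pro-order prime to $\ell$, and the trivial and Steinberg representations of $\SL_2(E)$ have no higher self-extensions \cite[Theorem 1]{Orl}. Moreover $\pi|_H$ is a compact object, by the resolution on the Bruhat--Tits building. This gives full faithfulness. The functor preserves colimits, so its image on torsion complexes is the localizing subcategory generated by $\pi$.
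\end{proof}

\begin{thebibliography}{GHILZ}
\bibitem[BMK]{BMK} A. Bertoloni Meli, T. Koshikawa, \emph{Cuspidal sheaves on the stack of $L$-parameters}, arXiv:2611.00220.
\bibitem[BFGM]{BFGM} A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirkovi\'c, \emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. 8 (2002).
\bibitem[BG]{BG} A. Braverman, D. Gaitsgory, \emph{Deformations of local systems and Eisenstein series}, Geom. Funct. Anal. 17 (2008).
\bibitem[FS]{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001).
\bibitem[GHILZ]{GHILZ} I. Gleason, L. Hamann, A. Ivanov, J. Louren\c co, K. Zou, \emph{On the schematic and analytic constructions of the local Langlands category}, arXiv:2606.02799.
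\bibitem[GHW]{GHW} D. Gulotta, D. Hansen, J. Weinstein, \emph{An enhanced six-functor formalism for diamonds and v-stacks}, arXiv:2202.12467.
\bibitem[Ham]{Ham} L. Hamann, \emph{Geometric Eisenstein series, intertwining operators, and Shahidi's constant term formula}, arXiv:2209.08175.
\bibitem[HHS]{HHS} L. Hamann, D. Hansen, P. Scholze, \emph{Geometric Eisenstein series I: finiteness theorems}, arXiv:2409.07363.
\bibitem[HI]{HI} L. Hamann, N. Imai, \emph{Dualizing complexes on the moduli of parabolic bundles}, arXiv:2401.06342.
\bibitem[Han]{Han} D. Hansen, \emph{Beijing notes on the categorical local Langlands conjecture}, arXiv:2310.04533.
\bibitem[Hel]{Hel} E. Hellmann, \emph{On the derived category of the Iwahori--Hecke algebra}, Compos. Math. 159 (2023).
\bibitem[Mil]{Mil} J. Miles, \emph{Gluing sheaves along Harder--Narasimhan strata of $\Bun_G$}, arXiv:2511.11327.
\bibitem[Orl]{Orl} S. Orlik, \emph{On extensions of generalized Steinberg representations}, J. Algebra 293 (2005).
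\bibitem[Rod]{Rod} F. Rodier, \emph{D\'ecomposition de la s\'erie principale des groupes r\'eductifs $p$-adiques}, Lecture Notes in Math. 880 (1981).
\bibitem[Sch]{Sch} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem[SVdB]{SVdB} \v S. \v Spenko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).
\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{Repr\'esentations modulaires de $\GL(2,F)$ en caract\'eristique $l$, $F$ corps $p$-adique, $p\neq l$}, Compos. Math. 72 (1989).
\bibitem[V2]{V2} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. 137, Birkh\"auser, 1996.
\end{thebibliography}

\end{document}
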